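# Minimax Prediction and Latent Information Priors for Discrete Graphical Models

Claude

*Autonomous unpublished manuscript*

**Summary**

Prediction from $N$ observations is studied for hierarchical log-linear models of dimension $d$ under the Kullback-Leibler loss, with no restriction on the parameters. Regular asymptotic theory suggests that the minimax risk for one future observation is about $d/(2N)$. It is proved that this holds if and only if the model is decomposable. For every other hierarchical model the constant is strictly larger, and the latent information priors concentrate on the boundary of the model. Counting parameters can even give the wrong order. The minimax risk never exceeds $d\log(223d)/N$, and it is of exact order $d\log d/N$ for Ising models on complete graphs and on lattices of dimension two or more. The worst order among Ising models of treewidth at most $w$ is $d\min(w,\log d)/N$. Corresponding results are obtained for several future observations.

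## 1 Introduction

We determine how accurately future observables can be predicted in discrete graphical models when all parameter values are allowed.

Let $z=(z_v)_{v\in V}$ take values in a finite product set $\mathcal Z$, where each $z_v$ has at least the two levels $0$ and $1$. Let $\mathcal A$ be a family of subsets of $V$ that contains the singletons and is closed under taking subsets. Let $L$ be the linear span of the functions that depend only on $z_A$ for some $A\in\mathcal A$, and put $d=\dim L-1$. The hierarchical model $\Theta=\Theta(L)$ is the closure of the set of distributions $\theta(z)\propto e^{f(z)}$ $(f\in L)$.

The model is *decomposable* if $\mathcal A$ consists of the cliques of a chordal graph. It is the *Ising model* on a graph if the variables are binary and $\mathcal A$ is generated by the vertices and the edges.

The data $x$ and the future observables $y$ consist of $N\ge1$ and $M\ge1$ independent observations from $\theta$. The minimax risk over all predictive densities $q(y;x)$ is
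$$R_{N,M}=\inf_q\sup_{\theta\in\Theta}\sum_{x,y}p(x,y|\theta)\log\frac{p(y|\theta)}{q(y;x)},\qquad R_N:=R_{N,1}.$$
Komaki (2011, Theorem 2 and its proof) showed that, for every compact submodel of a multinomial model, the infimum is attained and
$$R_{N,M}=\max_\pi I_\pi(\theta;y\,|\,x).\tag{1}$$
The priors maximizing this conditional mutual information are called latent information priors. He named graphical models among the intended applications and asked for an asymptotic theory outside the setting $N=0$, $M\to\infty$ of reference analysis.

First, we prove that $R_N\le d\log(223d)/N$ for every hierarchical model.

Next, we show that the logarithm cannot be removed, even for the Ising model on a square lattice. For Ising models on large lattices and complete graphs, the number of observations needed to attain risk $\varepsilon\le1$ is therefore of exact order $d\log d/\varepsilon$.

Finally, we prove that $NR_N\to d/2$ exactly when the model is decomposable.

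There are several lines of earlier work. At a fixed interior point, efficient predictors have risk $d/(2N)+o(1/N)$, which is the basis of the criterion of Akaike (1973). For $N=0$, Clarke and Barron (1994) obtained the minimax risk $(d/2)\log M+O(1)$ in regular models. Uniformity up to the boundary is more delicate when data are present. Braess and Sauer (2004) proved $NR_N\to d/2$ for the full multinomial model; see Bondaschi and Gastpar (2026) and the references there for $M>1$.

For Bayesian networks, Kullback-Leibler bounds without the sharp constant appear in Canonne, Diakonikolas, Kane, and Stewart (2017). For undirected models, Abbeel, Koller, and Ng (2006) and Kumar and Deb (2026) gave bounds assuming that conditional probabilities stay away from zero. Without that assumption, the averaging argument of Yang and Barron (1999) gives $R_N=O(d\log N/N)$. Devroye, Mehrabian, and Reddad (2020) proved that the minimax total variation risk of the Ising model on any graph is of order $\min(1,\sqrt{d/N})$. Our results show that the Kullback-Leibler risk, in contrast, is not determined by $d$.

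In section 2, we prove the upper bounds. In section 3, we show that they are attained. In section 4, we prove the characterization of decomposable models and the result on latent information priors. In section 5, we discuss what remains open.

## 2 Upper bounds for the minimax risk

In this section, we bound (1) by comparing two entropies of the sufficient statistic. We need two lemmas.

**Lemma 1.** The ratio $R_{N,M}/M$ is nonincreasing in $M$. Moreover,
$$R_{N,M}\le\sum_{n=N}^{N+M-1}R_n,\qquad R_N\le R_{K,K}/K\quad(K=\lceil N/2\rceil).$$
The value $R_{N,M}$ for a product of models is at least the sum of its values for the factors.

**Proof.** Fix a prior, and let $i_n$ be the conditional mutual information between $\theta$ and the $(n+1)$th observation given the first $n$. By exchangeability, $i_n$ is nonincreasing, and $I(\theta;y|x)=\sum_{n=N}^{N+M-1}i_n$. The first three assertions now follow from (1). For the last, use a product prior. $\square$

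The next proof starts from the Fourier method of Halász (1977).

**Lemma 2.** Let $T$ be the sum of $M$ independent copies of a random vector in $\{0,1\}^d$ with covariance matrix $\Sigma$. Then
$$\max_tP(T=t)\le\det\Bigl(I+\frac{8}{\pi e}\frac{M\Sigma}{d}\Bigr)^{-1/2}.$$

**Proof.** Let $W$ be the difference of two independent copies, and put $w_v=4MP(W=v)/(\pi e)$. Below, $v$ ranges over the nonzero vectors with $w_v>0$.

Write $\|a\|$ for the distance from $a\in\mathbb R$ to the nearest integer. The characteristic function $\varphi$ of one copy satisfies
$$1-|\varphi(2\pi u)|^2=E(1-\cos2\pi u\cdot W)\ge8E\|u\cdot W\|^2.$$
By Fourier inversion,
$$P(T=t)\le\int_{[0,1]^d}\exp\Bigl(-\pi e\sum_vw_v\|u\cdot v\|^2\Bigr)du.$$

Choose a linearly independent set $B$ of these vectors, possibly empty, with probability $Z^{-1}\prod_{v\in B}w_v$. Put $\ell_v=P(v\in B)>0$. The sum in the exponent equals $E_B\sum_{v\in B}(w_v/\ell_v)\|u\cdot v\|^2$. For uniform $u$, the variables $u\cdot v \bmod 1$ $(v\in B)$ are independent and uniform. Hence Hölder's inequality and $\int_0^1e^{-\alpha\|a\|^2}da\le\sqrt{\pi/\alpha}$ give
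$$\log P(T=t)\le-\frac12\sum_v\ell_v\log\frac{ew_v}{\ell_v}.$$

By subadditivity of entropy, $H(B)\le\sum_v\ell_v\log(e/\ell_v)$. Thus
$$\log Z=H(B)+\sum_v\ell_v\log w_v\le\sum_v\ell_v\log\frac{ew_v}{\ell_v},$$
and $P(T=t)\le Z^{-1/2}$.

Since $|v|^2\le d$, the Gram determinant of $B$ is at most $d^{|B|}$. The Cauchy-Binet formula therefore gives $\det(I+d^{-1}\sum_vw_vvv^\top)\le Z$. Finally, $EWW^\top=2\Sigma$. $\square$

**Theorem 1.**

1) For every hierarchical model,
$$R_N\le\frac{d\log(223d)}{N},\qquad R_{N,M}\le\frac d2\log(223d)+d\log\frac MN\quad(M\ge N).$$

2) For the Ising model on a graph of treewidth $w$,
$$R_N\le \frac{9d\log(223\cdot4^{w+1})}{N}.$$

**Proof.** 1) The space $L$ has a basis consisting of the constant $1$ and $d$ indicator functions. Let $a(z)\in\{0,1\}^d$ be the vector of these indicators, and let $\Sigma$ be its covariance matrix under $\theta$. Let $T$ be the sum of $a$ over the observations in $y$. By sufficiency, for every prior,
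$$I(\theta;y|x)=H(T|x)-H(T|\theta).$$
Put $\tau=M/N\ge1$ and $n=\lfloor N/3\rfloor$. Since $2n\le 8M/(\pi e)$, Lemma 2 gives
$$H(T|\theta)\ge\tfrac12E\log\det(I+2n\Sigma/d).\tag{2}$$

Form differences $W_1,\dots,W_n$ of $a$ from $n$ disjoint pairs of observations in $x$, and put $A=dI+\sum_{j=1}^nW_jW_j^\top$. Let $\bar a$ be the mean of $a$ over the remaining observations, of which there are at least $N/3$.

Fix $\theta$, and let $W_0$ be another independent difference. Then $r=W_0^\top A^{-1}W_0\le1$, and
$$\frac r2\le \frac r{1+r}=W_0^\top(A+W_0W_0^\top)^{-1}W_0.$$
The $n+1$ variables $W_j^\top(A+W_0W_0^\top)^{-1}W_j$ are exchangeable, and their sum is at most $d$. Hence
$$E\operatorname{tr}(A^{-1}\Sigma)=Er/2\le d/(n+1)\le3d/N.$$

Let $U$ be independent and uniform on $[-1/2,1/2]^d$. Given $\theta$, the vector $D=T+U-M\bar a$ is independent of $A$, and $EDD^\top\preceq M(1+3\tau)\Sigma+I/12$. Therefore
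$$ED^\top A^{-1}D\le3\tau(1+3\tau)d+1/12\le13\tau^2d.$$

The entropy $H(T|x)$ equals the conditional differential entropy of $T+U$. We bound it by the cross entropy against the normal distribution with mean $M\bar a$ and covariance $13\tau^2A$. By the concavity of $\log\det$, applied given $\theta$,
$$H(T|x)\le\frac d2\log(26\pi e\tau^2d)+\frac12E\log\det(I+2n\Sigma/d).$$
Subtracting (2) and using $26\pi e<223$, we obtain the second inequality. The first follows from Lemma 1.

2) Take a tree decomposition with bags of size at most $w+1$ on a rooted binary tree with at most $2|V|$ nodes. Repeatedly cut off a minimal subtree with at least $2^w$ nodes. There are at most $2|V|/2^w$ cuts, and every piece has fewer than $2^{w+1}$ nodes.

The separator of a cut is the intersection of the two adjacent bags. Let $V_i$ be the union of the bags in piece $i$, and let $S_i$ be the separator above it, empty for the root piece.

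Assign each vertex and edge of the graph to one bag containing it. A positive $\theta\in\Theta$ factorizes as $\prod_i\theta(z_{V_i\setminus S_i}|z_{S_i})$. Its marginal on $V_i$ belongs to the hierarchical model generated by the vertices and edges assigned to piece $i$ and the separators of the cuts at that piece. The dimensions of these models satisfy
$$d_i\le4^{w+1},\qquad\sum_id_i\le d+2\cdot2^{w+1}\cdot2|V|/2^w\le9d.$$

Take a minimax predictive density $q_i$ for each of these models, and use $\prod_iq_i(z_{V_i\setminus S_i}|z_{S_i})$. By the chain rule, its loss is at most the sum of the losses of the $q_i$. Thus 1) gives the bound for positive $\theta$. Each $q_i$ is positive because its risk is finite, so the bound extends to $\Theta$ by continuity. $\square$

## 3 Ising models attaining the upper bounds

In this section, we construct priors under which about $d$ rarely observed cells each carry about $\log d$ units of latent information.

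We use the notation $\Theta(L)$ for any linear space $L$ of functions on a finite set. A *penalty* is a nonnegative $F\in L$ whose zero set $\Phi$ is nonempty. Letting $\beta\to\infty$ in $e^{f-\beta F}$ shows that
$$\Theta(L|_\Phi)\subset\Theta(L).\tag{3}$$

We say that a model *stores $K$ symbols from an alphabet of size $m$* if there are distinct cells $z(k,j)$ $(1\le k\le K,\ 0\le j<m)$ with the following property. For every map $f:\{1,\dots,K\}\to\{0,\dots,m-1\}$, all distributions on $\{z(k,f(k))\mid 1\le k\le K\}$ belong to the model.

The first half of the next proof is the usual unseen-cell argument for sparse multinomial models; see, for example, Mourtada (2025).

**Lemma 3.** There is a universal constant $c>0$ such that, if a model stores $K\ge2$ symbols from an alphabet of size $m$ and $N\ge K$, then
$$R_{N,M}\ge cK\{\min(1,M/N)\log m+\log(1+M/N)\}.$$

**Proof.** Choose $f$ uniformly at random. Give probability $1/N$ to $z(k,f(k))$ for each $k<K$, and give the rest to $z(K,f(K))$. Then $I(\theta;y|x)$ is $\log m$ times the expected number of indices $k$ that occur in $y$ but not in $x$. This number is at least
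$$(K-1)(1-1/N)^N\{1-(1-1/N)^M\}\ge(K-1)\min(1,M/N)/8.$$

For the second term, fix $f$ and form $K'=\lfloor K/2\rfloor$ disjoint pairs of cells. Give probability $1/K'$ to each pair, and split it according to independent uniform variables. The expected posterior variance of such a variable after $j$ observations is $1/(6(j+2))$. By the inequalities of Pinsker and Jensen,
$$i_n\ge\frac1{3(n/K'+2)}\ge\frac{K'}{6n}\qquad(n\ge K).$$
Summing over $N\le n<N+M$ gives $R_{N,M}\ge(K'/6)\log(1+M/N)$. The average of the two lower bounds proves the lemma. $\square$

Identity (4) below adapts the coin-weighing construction of Lindström (1965). The fact that a network can hold logarithmically many bits per weight also underlies Maass (1994).

**Lemma 4.** Let $s\ge1$ and $n=\binom{3s}{s}$.

1) There is a graph $G_s$ with $O(n)$ vertices and edges and treewidth $O(s)$ whose Ising model stores $n$ symbols from an alphabet of size $2^s$.

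2) For $t\ge2$, the model with all interactions of order at most $t$ among $O(tn)$ binary variables stores $n^t$ symbols from an alphabet of size $2^s$.

**Proof.** 1) Let $\mathcal S$ be the family of subsets of $\{1,\dots,3s\}$ with exactly $s$ elements, and let $\mathcal U$ be the family of those with at most $s$ elements. Then $|\mathcal S|=n$ and $|\mathcal U|\le2n$.

For $S=\{v_1<\dots<v_s\}\in\mathcal S$, $b\in\{0,1\}^s$, and $U\in\mathcal U$, put
$$j(b)=\sum_{k=1}^s2^{k-1}b_k,\qquad g_U=\begin{cases}(-1)^{|U\cap S|}b_k,&\max(U\cap S)=v_k,\\0,&U\cap S=\emptyset.\end{cases}$$
Then, for every $S'\in\mathcal S$,
$$\sum_{U\subset S'}(-1)^{|U|}g_U=1\{S=S'\}\,j(b).\tag{4}$$
Indeed, if $v\in S'\setminus S$, the terms for $U\not\ni v$ and $U\cup\{v\}$ cancel. If $S=S'$, exactly $2^{k-1}$ subsets have maximum $v_k$.

We compute all the $g_U$ by a circuit of NOT gates and two-input AND gates. Its inputs are $b$ and $\sigma_v=1\{v\in S\}$.

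First, for $v=1,\dots,3s$ in turn, we compute $\sigma_1+\dots+\sigma_v$ in unary and a bit $\beta_v$ that equals $b_k$ when this sum is $k\ge1$. Each step is a layer of $O(s)$ gates that uses only the inputs and the preceding layer.

Next, for each $U\in\mathcal U$, we compute bits $e_U,c_U,m_U$ and $e_Uc_U$. We start from $e_\emptyset=c_\emptyset=0$ and $m_\emptyset=1$. For $v=\max U$ and $U'=U\setminus\{v\}$, we put
$$e_U=e_{U'}\oplus\sigma_v,\qquad c_U=\sigma_v\beta_v+(1-\sigma_v)c_{U'},\qquad m_U=m_{U'}\sigma_v.$$
This takes $O(1)$ gates for each $U$. The functions $g_U=c_U-2e_Uc_U$ and $m_{S'}=1\{S=S'\}$ are then linear in the values of the wires.

The vertices of $G_s$ are the wires. We join any two inputs and any two wires of a common gate. There are $O(n+s^2)=O(n)$ vertices and edges. For a tree decomposition of width $O(s)$, put the inputs, the constants and the $\beta_v$ in every bag. Add either two consecutive layers or the wires computed for $U$ and $U'$.

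Take the sum of the following standard quadratic penalties:

- $(\sum_v\sigma_v-s)^2$;
- $(a+c-1)^2$ for each gate $c=1-a$;
- $aa'-2(a+a')c+3c$ for each gate $c=aa'$.

The zero set $\Phi$ of the sum contains exactly one cell for each pair $(S,b)$. By (4), for every $f:\mathcal S\to\{0,\dots,2^s-1\}$, the function
$$\{j(b)-f(S)\}^2=j(b)^2+\sum_{S'\in\mathcal S}\Bigl\{f(S')^2m_{S'}-2f(S')\sum_{U\subset S'}(-1)^{|U|}g_U\Bigr\}\tag{5}$$
is a penalty in $L|_\Phi$. Its zero set contains one cell for each $S$, and the $m_{S'}$ span all functions on this set. Two applications of (3) prove 1).

2) Add $t-1$ blocks of $n$ variables $\xi_{r,i}$, with penalties $(\sum_i\xi_{r,i}-1)^2$. Their admissible values correspond to the indices $i\in\{1,\dots,n\}^{t-1}$.

Let $f$ depend on $(i,S)$. In (5), replace the sum over $S'$ by a sum over $(i',S')$, and multiply each term by $\prod_r\xi_{r,i'_r}$. The resulting penalty has degree at most $t$. The functions $m_{S'}\prod_r\xi_{r,i'_r}$ span all functions on its zero set, so (3) applies as before. $\square$

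**Theorem 2.**

1) Fix $t\ge2$. Consider either the model with all interactions of order at most $t$ among $p$ binary variables, or the Ising model on the lattice $\{1,\dots,p\}^t$. For all sufficiently large $p$, all $N\ge d$, and all $M\ge1$,
$$R_{N,M}\asymp d\,\{\min(1,M/N)\log d+\log(1+M/N)\},$$
where the constants depend only on $t$. In particular, $R_N\asymp d\log d/N$.

2) There is a universal constant $c>0$ with the following property. For all integers $w\ge1$ and $D\ge2$, some Ising model with treewidth at most $w$ and dimension at most $D$ satisfies
$$R_N\ge cD\min(w,\log D)/N\qquad(N\ge D).$$

**Proof.** 1) The upper bound follows from Theorem 1 and $R_{N,M}\le MR_N$.

For the first model, take the largest $s$ for which the construction in Lemma 4, 2) uses at most $p$ variables. Fix the unused variables at $0$ by (3). Consecutive values of $\binom{3s}s$ have ratio less than $7$, so $n\asymp p$. Also $2^s\ge n^{1/3}$. Lemma 3 applies with $K=n^t$, which satisfies $K\le d$ and $K\asymp d$.

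For the square lattice, we use the parity encoding of Lechner, Hauke, and Zoller (2015). Place variables $s_{ij}$ $(0\le i,j\le r)$ at the integer points of the plane. Inside each unit square, place three further variables $c,e,e'$ with the penalty
$$(s_{ij}+s_{i,j+1}-c-2e)^2+(s_{i+1,j}+s_{i+1,j+1}-c-2e')^2.$$
Add the penalty $\sum_is_{ii}$, and let $H$ be the graph of all these interactions.

On the zero set, the variables $z_i=s_{0i}$ $(1\le i\le r)$ are free, $s_{ij}=z_i\oplus z_j$, and all the other variables are determined. Since $2z_iz_j=z_i+z_j-s_{ij}$, the Ising model on $H$ contains a copy of the Ising model on the complete graph with $r$ vertices.

Draw $c$ at the center of its square. Draw $e$ and $e'$ inside the two opposite triangles formed by $c$ and the corresponding sides. This is a periodic plane drawing of $H$. By thickening it and tracing it on a sufficiently fine grid, we see that $H$ is a minor of a square lattice of side at most $Cr$. Periodicity makes $C$ independent of $r$.

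The Ising model on a graph contains a copy of the Ising model on each of its minors. To see this, apply (3) with the penalties $z_v$ for deleted vertices and $(z_u-z_v)^2$ for contracted edges. Taking $r=\lfloor p/C\rfloor$ proves the lower bound for $t=2$. For $t>2$, apply Lemma 1 to $p^{t-2}$ disjoint square lattices.

2) Put $s=\lfloor c'\min(w,\log D)\rfloor$ with a sufficiently small universal $c'>0$. If $s\ge1$, then $G_s$ has treewidth at most $w$ and its Ising model has dimension $d_s\le D$. Take $\lfloor D/d_s\rfloor$ disjoint copies and apply Lemmas 1, 3 and 4. If $s=0$, take $D$ isolated vertices and apply Lemma 3 to each with $K=2$ and $m=1$. $\square$

The following examples show that the logarithmic factor is common.

**Example 1.** For fixed $r\ge3$, a random $r$-regular graph on $p$ vertices has a complete minor with at least $c\sqrt p$ vertices with probability tending to one (Fountoulakis, Kühn, and Osthus, 2009). Hence $R_N\asymp p\log p/N$ $(N\ge d)$ for almost every such graph, although the graph is known to the statistician. $\square$

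**Example 2.** Consider a class of graphs closed under taking minors. A bound $R_N\le Cd/N$ holds for all its Ising models if and only if the class has bounded treewidth. One direction is Theorem 1, 2). The other follows from Theorem 2, because such a class with unbounded treewidth contains every square lattice (Robertson and Seymour, 1986). $\square$

## 4 Decomposability and latent information priors

In this section, we fix the model and study the constant in the minimax risk.

We write $\psi$ for the digamma function and use the standard inequalities, valid for $a>0$,
$$0<\psi(a)-\log a+\frac1{2a}+\frac1{12a^2}<\frac1{120a^4},\qquad 0<\psi\Bigl(a+\frac12\Bigr)-\log a<\frac1{24a^2}.\tag{6}$$

A conditional probability in a graphical model may have to be estimated from a few observations, however large $N$ is. We therefore need a bound for the Bernoulli model at every sample size. The rule below modifies that of Braess and Sauer (2004).

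**Lemma 5.** For each $J\ge1$, there is a rule for predicting a Bernoulli$(p)$ variable from $J-1$ observations whose risk $\rho_J(p)/J$ satisfies, for all $p\in[0,1]$,
$$\rho_1\le\log2,\qquad\rho_2\le2\log(5/4),\qquad\rho_J\le1/2\quad(J\ge3).$$

**Proof.** Let $q(x)$ be the predicted probability of a success after $x$ successes. We impose $q(x)+q(J-1-x)=1$. Put $\bar p=1-p$ and let $X\sim\mathrm{Bin}(J,p)$. Then
$$\rho_J=J(p\log p+\bar p\log\bar p)-E\{X\log q(X-1)+(J-X)\log q(J-X-1)\},\tag{7}$$
where terms with coefficient zero are omitted.

For $J=1$ we have $q(0)=1/2$, and the bound is clear. For $J=2$ we take $q(0)=1/5$. For $J\ge3$ we take $q(0)=1-e^{-1/(2J)}$, so that $\rho_J(0)=\rho_J(1)=1/2$.

*The cases $J=2,3,4$.* Put $v=(1-2p)^2$. The function
$$\phi(v):=\log2+p\log p+\bar p\log\bar p=\sum_{k\ge1}\frac{v^k}{2k(2k-1)}$$
is convex. For $J=2,3$, the expectation in (7) is affine in $v$, so $\rho_J$ is largest at $v=0$ or $v=1$. For $J=2$, both values equal $2\log(5/4)$. For $J=3$, they are $0.490\ldots$ and $1/2$.

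For $J=4$, take $q(1)=4/9$ and put $l_x=\log(2q(x))$. Since $\phi(v)\le v/2+(\log2-1/2)v^2$,
$$\rho_4\le2v+(4\log2-2)v^2-\tfrac12(1+6v+v^2)l_3-\tfrac12(1-v^2)(l_0+3l_2)-\tfrac32(1-v)^2l_1.$$
This quadratic has leading coefficient $0.099\ldots>0$. Its values at $v=0$ and $v=1$ are $0.458\ldots$ and $1/2$.

*The case $J\ge5$.* We may assume $0<p<1$. Put $D=J+1/2$ and take
$$q(1)=1.95/D,\qquad q(x)=(x+3/4)/D\quad(2\le x\le J-3).$$
For $X'\sim\mathrm{Bin}(J-1,p)$,
$$E\{\psi(J)-\psi(X'+1)\}=\int_0^1\frac{(\bar p+pu)^{J-1}-u^{J-1}}{1-u}\,du=\sum_{j=1}^{J-1}\frac{\bar p^j}j.$$
Put $T(p)=Jp\sum_{j\ge J}\bar p^j/j$. Then (7) becomes
$$\rho_J=Eh(X)-T(p)-T(\bar p),\qquad h(x)=b(x)+b(J-x)+J\{\log D-\psi(J)\},\tag{8}$$
where $b(x)=x\{\psi(x)-\log(Dq(x-1))\}$ and $b(0)=0$.

We have $h(0)=h(J)=1/2$, and the last term of $h$ is less than $1$ by (6). Put $\epsilon=1/J$ and $\kappa=1/(J-2)$. Then
$$b(1)\le0.116-0.227\epsilon,\qquad b(2)\le-0.49,\qquad b(J-1)\le\kappa/24-0.05,$$
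$$b(x)\le-1/4-0.048/x\quad(3\le x\le J-2).$$
These four bounds are obtained as follows.

- For $b(1)$, use $\psi(1)+\log2<0.116$, $1/q(0)\le2J+0.51$, and $\log\frac{2J+1}{2J+0.51}\ge\frac{0.49}{2J+0.755}$.
- For $b(2)$, evaluate $2\{\psi(2)-\log1.95\}=-0.49009\ldots$.
- For $b(J-1)$, use the second part of (6), $(J-1)(J-2)\le(J-1.5)^2$, and $\log\frac{J-1.45}{J-1.5}\ge\frac{0.05}{J-1.45}$.
- For the last bound, use the first part of (6) and $-\log(1-u)\le u+6u^2/11$ for $u=1/(4x)\le1/12$.

Consequently $h(x)\le1/2$ for $3\le x\le J-3$, and
$$h(1)-\tfrac12\le A:=0.566-0.227\epsilon+\kappa/24,\qquad h(2)-\tfrac12\le-0.24-0.048\kappa.$$

Let $P_x=P(X=x)$ and $\zeta=Jp/\bar p$. Then $P_2=P_1(1-\epsilon)\zeta/2$. Jensen's inequality for a geometric distribution gives $T(p)\ge P_1/(1+\zeta)$. Hence, with $B=0.12(1-\epsilon)+0.0192\kappa$,
$$\sum_{x=1}^2P_x\{h(x)-\tfrac12\}-T(p)\le P_1\Bigl(A-B\zeta-\frac1{1+\zeta}\Bigr)\le-P_1(2\sqrt B-B-A).$$

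The function $2\sqrt B-B-A$ is concave in $(\epsilon,\kappa)$. This point lies in the triangle with vertices $(0,0)$, $(1/5,1/5)$ and $(1/5,1/3)$, and the function exceeds $0.003$ at each vertex. Thus the last display is nonpositive. By symmetry, the same holds for $x=J-1,J-2$ with $T(\bar p)$. Now (8) gives $\rho_J\le1/2$. $\square$

The next lemma describes a degeneration that occurs in every non-decomposable model.

**Lemma 6.** If the model is not decomposable, there exist $h,g\in L$ and a nonempty set $\mathcal G\subset\mathcal Z$ such that:

(i) $h>0$ on $\mathcal G$ and $h<0$ outside $\mathcal G$;

(ii) $g$ takes both signs, and the elements of $L$ vanishing on $\mathcal G$ are exactly the multiples of $g$;

(iii) on $\{g\ne0\}$, the value of $h/g$ determines the value of $g$.

**Proof.** Join $u$ and $v$ when $\{u,v\}\in\mathcal A$. Since the model is not decomposable, this graph has either a minimal clique $U\notin\mathcal A$, with $|U|\ge3$, or a chordless cycle $U=\{v_1,\dots,v_r\}$ with $r\ge4$.

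Impose $z_v=0$ for $v\notin U$ and $z_v\in\{0,1\}$ for $v\in U$. In the case of the cycle, impose also $z_{v_3}=\dots=z_{v_r}$. These conditions define the zero set $\Phi$ of a penalty $F$. In both cases $\Phi$ is identified with $\{0,1\}^k$ for some $k\ge3$, and $L|_\Phi$ is the orthogonal complement of the parity function $(-1)^{z_1+\dots+z_k}$.

Choose distinct points $z',z'',z'''\in\Phi$ of even parity. Extend $1/2-1_{z'}-1_{z''}+2\cdot1_{z'''}$ to an element of $L$, and subtract a large multiple of $F$. We obtain $h_0\in L$ that is positive on $\mathcal G_0=\Phi\setminus\{z',z''\}$ and negative elsewhere. Put
$$L_0=\{f\in L\mid f=0\text{ on }\mathcal G_0\},\qquad\mathcal Q=\{f\in L_0\mid h_0+f\le0\text{ outside }\mathcal G_0\}.$$
The polyhedron $\mathcal Q$ contains no line, and $0$ is an interior point of it in $L_0$.

Every $f\in L_0$ satisfies $f(z')+f(z'')=0$, and $1_{z'}-1_{z''}$ extends to an element of $L_0$. Thus the linear functional $f\mapsto f(z')$ is bounded and nonconstant on $\mathcal Q$. It follows that $\mathcal Q$ has at least two vertices, and hence a bounded edge.

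Let $f$ be the midpoint of this edge and $g$ its direction, and put $\mathcal G=\{h_0+f\ge0\}$. The constraints active at $f$ determine the line through the edge, and the edge ends in both directions. This proves (ii).

Put $h=h_0+f+\delta$. Then (i) holds for all small $\delta>0$, and (iii) fails for only finitely many $\delta$. $\square$

**Lemma 7.** Let $N\to\infty$ and $M/N\to\tau\in(0,\infty)$. For every hierarchical model,
$$\liminf R_{N,M}\ge\frac d2\log(1+\tau).$$
If the model is not decomposable, then for every $\varepsilon>0$,
$$\liminf R_{N,M}\ge\frac{d-1}2\log(1+\tau)+\int_1^{1+\tau}\Bigl(\frac12+c_0\sqrt{\frac\varepsilon{t+\varepsilon}}\Bigr)\frac{dt}{t+\varepsilon},\tag{9}$$
where $c_0=\frac12\log2-\frac\pi{12}=0.0847\ldots$.

**Proof.** We prove (9) first. Let $\omega=(u,\mu^+,\mu^-)$, where $u\in\mathbb R^{d-1}$, one of $\mu^\pm$ is positive, and the other is zero. In the experiment $\mathcal E_t$, we observe independent variables with distributions $\mathrm N(\sqrt t\,u,I)$, $\mathrm{Po}(t\mu^+)$ and $\mathrm{Po}(t\mu^-)$. Let $I_t(\pi)$ be the mutual information between $\omega$ and this observation under a prior $\pi$.

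*Embedding of $\mathcal E_t$ in the model.* Take $h,g,\mathcal G$ from Lemma 6. Choose $\beta=\beta_N\to\infty$ so that $\sum_{\mathcal G}e^{\beta h}=N$.

Fix a complement $L'$ of $\mathbb Rg$ in $L$ that contains the constants. By (ii), $\sum_{\mathcal G}e^{\beta h}ff'$ is an inner product on $L'$. Choose $\varphi_1,\dots,\varphi_{d-1}\in L'$ orthonormal and orthogonal to the constants. They tend to zero on $\mathcal G$ by (i). They then tend to zero on $\mathcal Z$, because restriction to $\mathcal G$ is injective on $L'$.

The numbers $a$ for which $h+ag\le0$ outside $\mathcal G$ form a bounded interval $[a_-,a_+]$ with $a_-<0<a_+$. For $a_-<a<a_+$, all these inequalities are strict. For $a=a_\pm$, equality holds at $n_\pm\ge1$ cells. By (iii), $g$ has a common nonzero value $g_\pm$ at those cells.

For $\omega$ with $\mu^\sigma>0$, where $\sigma\in\{+,-\}$, define $\theta_\omega\propto e^{f_\omega}$ by
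$$f_\omega=\beta h+\sum_iu_i\varphi_i+\Bigl(\beta a_\sigma+\frac1{g_\sigma}\log\frac{\mu^\sigma}{n_\sigma}\Bigr)g.$$

Fix $\omega_1,\dots,\omega_J$ and a probability vector $\alpha$. With $0^0=1$, put
$$K(\alpha)=\frac12\Bigl|\sum_j\alpha_ju_j\Bigr|^2+\prod_j(\mu_j^+)^{\alpha_j}+\prod_j(\mu_j^-)^{\alpha_j}.$$
Then
$$\sum_z\exp\Bigl\{\sum_j\alpha_jf_{\omega_j}(z)\Bigr\}=N+K(\alpha)+o(1).\tag{10}$$
Indeed, Taylor's formula on $\mathcal G$ gives $N$ and the first term of $K$. The cells outside $\mathcal G$ contribute $o(1)$ unless all $\omega_j$ with $\alpha_j>0$ have the same sign $\sigma$. In that case they contribute $\prod_j(\mu_j^\sigma)^{\alpha_j}+o(1)$.

By (10), if $n/N\to t$, the Hellinger transform of $n$ observations satisfies
$$\Bigl\{\sum_z\prod_j\theta_{\omega_j}(z)^{\alpha_j}\Bigr\}^n\to\exp\Bigl[t\Bigl\{K(\alpha)-\sum_j\alpha_jK(e_j)\Bigr\}\Bigr],$$
where $e_j$ is the $j$th unit vector. The right side is the Hellinger transform of $\mathcal E_t$.

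For a finite parameter set, convergence of all Hellinger transforms implies weak convergence of the law of the posterior distribution; see Le Cam and Yang (2000). The posterior entropy is bounded and continuous, so the mutual informations converge. Thus (1) gives
$$\liminf R_{N,M}\ge I_{1+\tau}(\pi)-I_1(\pi)\tag{11}$$
for every finitely supported $\pi$.

Inequality (11) extends to every $\pi$ with $I_{1+\tau}(\pi)<\infty$. To see this, let $\pi_J$ be the empirical measure of $J$ independent draws from $\pi$. Concavity gives $EI_t(\pi_J)\le I_t(\pi)$. Lower semicontinuity gives $\liminf_J I_t(\pi_J)\ge I_t(\pi)$ almost surely. Hence $I_t(\pi_J)\to I_t(\pi)$ in mean for $t=1$ and $t=1+\tau$.

*Choice of the prior.* Let $u$, the sign $\sigma$, and $\mu=\mu^\sigma$ be independent. Give $u$ an isotropic normal prior. As its variance tends to infinity, its contribution to (11) tends to $\frac{d-1}2\log(1+\tau)$.

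Let $\sigma$ be uniform, and let $\mu$ have the gamma distribution with shape $1/2$ and rate $\varepsilon$. Let $X$ be the total Poisson count, and put $\eta=\varepsilon/(t+\varepsilon)$. Then $P(X=0)=\sqrt\eta$. The sign is revealed exactly when $X>0$, so the information on $(\sigma,\mu)$ is
$$\mathcal J(t)=I(\mu;X)+(1-\sqrt\eta)\log2.$$

We use the identity $\frac d{dt}I(\mu;X)=E\{\mu\log\mu-\hat\mu\log\hat\mu\}$, where $\hat\mu=E(\mu|X)$ (Guo, Shamai, and Verdú, 2008). The posterior is gamma with shape $a=X+1/2$ and rate $t+\varepsilon$. Hence, by (6),
$$(t+\varepsilon)\frac d{dt}I(\mu;X)=E[a\{\psi(a+1)-\log a\}]\ge\frac12-\frac1{12}E\frac1a.$$
Since $Er^X=\{\varepsilon/(\varepsilon+t(1-r))\}^{1/2}\le\{\eta/(1-r)\}^{1/2}$ for $0<r<1$,
$$E\frac1a=\int_0^1r^{-1/2}Er^X\,dr\le\pi\sqrt\eta.$$
Also $(t+\varepsilon)\frac d{dt}(1-\sqrt\eta)=\sqrt\eta/2$. Therefore $(t+\varepsilon)\mathcal J'(t)\ge1/2+c_0\sqrt\eta$, and (9) follows.

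For the first assertion, repeat the argument with $\mathcal G=\mathcal Z$, $h=1$, $L'=L$, and $u\in\mathbb R^d$, omitting $g$ and the Poisson variables. $\square$

**Theorem 3.** Limits are taken along any sequence with $N\to\infty$ and $M/N$ bounded.

1) If the model is decomposable, then for all $N\ge3$ and $M\ge1$,
$$R_N\le\frac d{2(N+1)},\qquad R_{N,M}\le\frac d2\log\Bigl(1+\frac MN\Bigr).$$
Moreover, $R_{N,M}/\log(1+M/N)\to d/2$.

2) If the model is not decomposable, then
$$\liminf NR_N\ge\frac d2+\frac1{300},\qquad\liminf\frac{R_{N,M}}{\log(1+M/N)}>\frac d2.$$

3) If the model is not decomposable and $\pi_N$ is a latent information prior for $M=1$, then $\min_z\theta(z)\to0$ in $\pi_N$-probability.

**Proof.** 1) A decomposable model is a Bayesian network with respect to a perfect ordering of its graph; see Lauritzen (1996). For each vertex $v$, each configuration $c$ of its parents, and each level $l$ of $z_v$ other than the last, consider the conditional probability $p_C$ of $z_v=l$ given
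$$C=\{z_{\mathrm{pa}(v)}=c,\ z_v\ge l\}.$$
There are $d$ such probabilities, and they parametrize the model.

Predict each of them by Lemma 5 from the observations falling in $C$. By the chain rule, the resulting predictive density has risk
$$\sum_C\theta(C)\,E\frac{\rho_{n_C+1}(p_C)}{n_C+1}=\frac1{N+1}\sum_CE\rho_{J_C}(p_C),$$
where $n_C\sim\mathrm{Bin}(N,\theta(C))$, $J_C\sim\mathrm{Bin}(N+1,\theta(C))$, and $\rho_0=0$.

Put $P_j=P(J_C=j)$. Then $P_0P_2=NP_1^2/(2N+2)\ge3P_1^2/8$ for $N\ge3$. By Lemma 5,
$$E\rho_{J_C}-\tfrac12\le-0.5P_0+0.194P_1-0.053P_2\le\Bigl(0.194-2\sqrt{0.5\cdot0.053\cdot3/8}\Bigr)P_1\le0.$$
This proves the first inequality. The second follows from Lemma 1.

For the limit, pass to a subsequence with $M/N\to\tau$. If $\tau>0$, apply Lemma 7. If $\tau=0$, Lemma 1 gives, for each $\tau'>0$ and large $N$,
$$\frac NMR_{N,M}\ge\frac N{M'}R_{N,M'},\qquad M'=\lceil\tau'N\rceil.\tag{12}$$
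Apply Lemma 7 and let $\tau'\to0$.

2) Again we may assume $M/N\to\tau$. If $\tau>0$, the right side of (9) is at least
$$\frac d2\log(1+\tau)-\frac\varepsilon2+2c_0\sqrt\varepsilon\,\{(1+\varepsilon)^{-1/2}-(1+\tau+\varepsilon)^{-1/2}\}.$$
This exceeds $(d/2)\log(1+\tau)$ for small $\varepsilon$.

If $\tau=0$, use (9) and (12) with $\sqrt{\varepsilon/(1+\varepsilon)}=0.08$, and let $\tau'\to0$. We obtain
$$\liminf\frac NMR_{N,M}\ge\frac{d-1}2+0.9936\,(0.5+0.08c_0)>\frac d2+\frac1{300}.$$

3) Put $m(\theta)=\min_z\theta(z)$, and suppose that the assertion fails. By compactness, a subsequence of $\pi_N$ converges weakly to a prior $\pi_\infty$ with $\pi_\infty(m>0)>0$. Choose $a>0$ with $\pi_\infty(m=a)=0$ and $\alpha:=\pi_\infty(m>a)>0$.

Let $\hat p$ be the empirical distribution of $x$. If $m(\hat p)\ge a$, predict by the maximum likelihood estimate. Otherwise, use a minimax predictive density mixed with the uniform distribution with weight $N^{-2}$.

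The maximum likelihood estimate is a smooth, positive function of positive $\hat p$. Thus the loss is always $O(\log N)$. By the usual second-order expansion, the first case contributes at most $d/(2N)+o(1/N)$ to the risk, uniformly on $\{m(\theta)\ge a/2\}$. The second case contributes at most $R_N+O(N^{-2})$ for every $\theta$.

Let $0<\delta<a/2$. By Hoeffding's inequality, the risk is uniformly at most
$$\begin{cases}d/(2N)+o(1/N),&m(\theta)\ge a+\delta,\\R_N+o(1/N),&m(\theta)\le a-\delta,\\R_N+d/(2N)+o(1/N),&\text{otherwise.}\end{cases}$$

The Bayes risk of $\pi_N$ is $R_N$, and $NR_N$ is bounded by Theorem 1. Integrate the last bound with respect to $\pi_N$, let $N\to\infty$ along the subsequence, and then let $\delta\to0$. This gives
$$\limsup\alpha\,(NR_N-d/2)\le0,$$
which contradicts 2). $\square$

**Example 3.** For three binary variables without three-factor interaction, $d=6$ and
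$$\theta_{000}\theta_{011}\theta_{101}\theta_{110}=\theta_{001}\theta_{010}\theta_{100}\theta_{111}.$$
The product $\theta_{011}\theta_{101}$ can be much smaller than $N^{-2}$ while the other six cells all have large expected counts. At most one of these two cells then has probability of order $1/N$, and the other six do not tell us which. This unknown choice is the sign $\sigma$ in Lemma 7. Theorem 3, applied to this model and to the saturated model, shows that all limit points of $NR_N$ lie in $[3.003,\,3.5]$. $\square$

## 5 Discussions

Hierarchical models are regular exponential families in the interior, so both departures from $d/(2N)$ come from cells of small probability. For a non-decomposable model, the latent information priors move entirely toward the boundary, to which the Jeffreys prior gives no mass. Komaki (2011) observed numerically that latent information priors can differ greatly from reference priors, and Theorem 3 gives an extreme case of this difference. The theorem also adds a predictive characterization of decomposability to the algebraic ones of Geiger, Meek, and Sturmfels (2006).

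The upper bounds in Theorem 3, 1) use only a directed factorization. They therefore hold for every discrete Bayesian network with $d$ free parameters and no hidden variables.

Our lower bounds use arbitrarily large interactions and do not apply when the interactions are bounded by a fixed constant. The gap $1/300$ is not optimized, and we have not determined the exact constant for any non-decomposable model. Theorem 1 is proved through (1) and does not supply a computationally efficient predictor. The order of the minimax risk for an arbitrary individual graph also remains open.
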